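# All Berger–Coburn–Lebow models of a distinguished variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Kumar and Sau showed that a distinguished variety is the joint spectrum of some tuple of Berger–Coburn–Lebow pencils. We classify all such tuples, in any number of variables and for arbitrary singularities, components and multiplicities. The tuples of minimal size form a space homeomorphic to $\mathbb T^g\times(\prod_pJ_p)/\mathbb T^r$, where the $J_p$ are the local compactified Jacobians of the interior singular points. We also prove that isospectral tuples are intertwined by a rational inner matrix function. This answers a question of Agler–Knese–McCarthy and Timko.

## 1. Introduction

Fix $d\ge2$. A *model* of size $N$ is a tuple $\Phi$ of commuting $N\times N$ pencils
$$\Phi_j(w)=(P_j^\perp+wP_j)U_j,\qquad \Phi_1(w)\cdots\Phi_d(w)=wI,$$
with $P_j$ orthogonal projections and $U_j$ unitary. For $d=2$ these are the finite model triples of [BKS]. Models are *equivalent* if they are conjugate by a constant unitary. Let $W_\Phi$ be the union over $w\in\mathbb C$ of the joint spectra of $\Phi(w)$. We call $\Phi$ a *model of* $W_\Phi$. Multiplication by $\Phi$ defines a tuple $T_\Phi$ of commuting isometries on $H^2(\mathbb C^N)$.

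A *distinguished curve* is an algebraic curve $W\subset\mathbb C^d$ such that every irreducible component meets $\mathbb D^d$ and $W\cap\partial(\mathbb D^d)\subset\mathbb T^d$.

### Previous results

*Existence.* Agler and McCarthy [AM1] found determinantal representations for $d=2$, and Knese [K] obtained them in the optimal size. The main theorem of [BKS] and its polydisc version (Theorems 3.2 and 7.3 of the preprint) give each distinguished curve a model with $W_\Phi\cap\mathbb D^d=W\cap\mathbb D^d$. For $d=2$ they give $W_\Phi=W$. Pal [P] showed that distinguished varieties of positive dimension are always curves. Das, Kumar and Sau [DKS] identified them with the Taylor spectra of commuting shifts of finite multiplicity. Shamovich and Vinnikov [SV] constructed related representations of hyperbolic space curves from line bundles on the normalization.

*Classification.* Agler and McCarthy asked when two unitaries give the same variety, and treated bidegree $(2,2)$ [AM1, AM2]. For a smooth plane curve, Vinnikov [V] parametrized the definite determinantal representations by a real torus. For singular hypersurfaces, Kerner and Vinnikov [KV] translated determinantal representations into sheaves with vanishing cohomology. They also showed that definite ones come from the normalization at real points. Izosimov [I] treated isospectral matrix polynomials for nodal curves. Flat unitary bundles were used to describe single subnormal operators by Abrahamse and Douglas [AD] and, with finite rank modifications, by Yakubovich [Y]. We use that idea as well.

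*Virtual equivalence.* Two operator tuples are *virtually similar* if each is similar to the restriction of the other to an invariant subspace of finite codimension. *Virtual unitary equivalence* is defined likewise. Agler, Knese and McCarthy [AKM] proved virtual unitary equivalence for nearly cyclic pairs with the same minimal polynomial. Timko [T] classified commuting shifts of finite multiplicity up to virtual similarity. He left open the question, essentially raised in [AKM], whether virtual similarity implies virtual unitary equivalence.

### Notation

Let $W=W_1\cup\dots\cup W_r$ be a distinguished curve, with irreducible components $W_i$. Put $V=W\cap\mathbb D^d$ and $\zeta=z_1\cdots z_d$. Let $X_i$ be the compact Riemann surface of $W_i$, let $g_i$ be its genus, and let $n_i$ be the degree of $\zeta$ on $X_i$. Put $g=\sum g_i$.

Let $S=\bigsqcup S_i\subset X=\bigsqcup X_i$ be the normalization of $V$. Let $\Sigma\subset S$ be the finite set lying over $\operatorname{Sing}V$.

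The *multiplicity vector* $m=(m_i)$ of a model of $W$ lists the dimensions of its joint eigenspaces at generic points of the $W_i$. Let $\mathrm{Mod}_m(W)$ be the space of equivalence classes of such models, with the quotient topology. We describe it by two kinds of parameters.

**Global parameters.** Put $U(m)=\prod U(m_i)$ and
$$R_m=\prod_i\operatorname{Hom}(\pi_1S_i,U(m_i))\cong\prod_iU(m_i)^{g_i}.$$
Each $\rho\in R_m$ defines a flat unitary bundle $E_\rho$ on $S$, whose sections are the $\rho$-equivariant functions on the universal covers. Fix a lift of each $q\in\Sigma$; this trivializes every $E_\rho$ near $q$. Also fix a local coordinate $t_q$ centred at $q$, and write $t=(t_q)$.

**Local parameters.** For $p\in V$, let $\mathcal O_p$ be the analytic local ring and $\tilde{\mathcal O}_p=\bigoplus_{q\mapsto p}\mathcal O_{S,q}$ its normalization. Let $K_p$ be the corresponding ring of meromorphic germs. The conductor $\mathfrak c_p=\{f:f\tilde{\mathcal O}_p\subset\mathcal O_p\}$ has finite codimension in $\tilde{\mathcal O}_p$. Write $m(x)=m_i$ for $x\in X_i$, put $\tilde{\mathcal O}_p^m=\bigoplus_{q\mapsto p}\mathcal O_{S,q}^{m(q)}$, and define $K_p^m$ similarly.

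A *lattice* at $p$ is an $\mathcal O_p$-submodule $M_p\subset K_p^m$ with
$$t^k\tilde{\mathcal O}_p^m\subset M_p\subset t^{-k}\tilde{\mathcal O}_p^m$$
for some $k$. For fixed $k$, the lattices form a closed subvariety of a finite union of Grassmannians. Give the set $\mathrm{Lat}_p$ of all lattices the direct limit topology.

Let $Z_p$ be the projective variety of lattices between $\mathfrak c_p\tilde{\mathcal O}_p^m$ and $\tilde{\mathcal O}_p^m$. Call $M_p$ *generating* if $\tilde{\mathcal O}_pM_p=\tilde{\mathcal O}_p^m$. In that case $\mathfrak c_p\tilde{\mathcal O}_p^m=\mathfrak c_pM_p\subset M_p$, so the generating lattices form a subset $Z_p^\circ\subset Z_p$.

A *datum* is a pair $(\rho,M)$ with $\rho\in R_m$ and $M\in\prod_p\mathrm{Lat}_p$. Products over $p$ always run over $\operatorname{Sing}V$. The group $U(m)$ acts on data by $u(\rho,M)=(u\rho u^{-1},uM)$. Section 3 attaches to each datum a class $[\rho,M]\in\mathrm{Mod}_m(W)$.

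### Results

**Theorem A (all models).** Let $W\subset\mathbb C^d$ be a distinguished curve.

1. The multiplicity vectors of models of $W$ are exactly the vectors $m$ of positive integers. The corresponding size is $\sum m_in_i$.
2. The map $(\rho,M)\mapsto[\rho,M]$ induces a bijection
$$\Big(R_m\times\prod_pZ_p^\circ\Big)\Big/U(m)\longrightarrow\mathrm{Mod}_m(W).$$
3. The space $\mathrm{Mod}_m(W)$ is compact and path connected. It carries the quotient topology from $R_m\times\prod_pZ_p$.

The models of minimal size are therefore those with $m=\mathbf 1=(1,\dots,1)$. For this $m$, let $J_p$ be the quotient of $\mathrm{Lat}_p$ by multiplication by the elements $t^\lambda=(t_q^{\lambda_q})_{q\mapsto p}$, with $\lambda_q\in\mathbb Z$. This is the *local compactified Jacobian* of the singularity [B, L]. The torus $U(\mathbf 1)=\mathbb T^r$ acts on $\prod J_p$, trivially if $r=1$.

**Theorem B (minimal models).** There is a homeomorphism
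$$\mathrm{Mod}_{\mathbf 1}(W)\cong\mathbb T^g\times\Big(\prod_pJ_p\Big)\Big/\mathbb T^r .$$

**Theorem C (isospectral models).** Let $\Phi,\Phi'$ be models of distinguished curves. The following are equivalent:

1. They have the same curve and the same multiplicity vector.
2. There is a square rational inner matrix function $\Psi$ with $\Psi\Phi_j=\Phi_j'\Psi$ for all $j$.
3. $T_\Phi$ and $T_{\Phi'}$ are virtually unitarily equivalent.
4. $T_\Phi$ and $T_{\Phi'}$ are virtually similar.

Suppose these hold, and let $(\rho,M)$ and $(\rho',M')$ be generating data for the two models. Then $T_\Phi$ and $T_{\Phi'}$ are similar if and only if $M_p\cong M_p'$ as $\mathcal O_p$-modules for every $p$.

**Corollary D.** Virtually similar tuples of commuting shifts of finite multiplicity are virtually unitarily equivalent.

Theorem A replaces the existence theorem of [BKS] by a parametrization with no cohomological or positivity condition left to check. To my knowledge, Theorems A and B are new for general singular curves, already when $d=2$. Corollary D answers the question in [T]. The equivalence of (1) and (4) in Theorem C is essentially Timko's theorem. The product decomposition in Theorem B is claimed only for $m=\mathbf 1$.

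## 2. Preliminaries

We use two classical theorems.

**Flat extension** (Donaldson [D, Theorem 1], in dimension one). Let $E$ be a holomorphic vector bundle on a neighbourhood of a compact connected Riemann surface with nonempty smooth boundary. Every smooth Hermitian metric on $E$ over the boundary extends to a flat Hermitian metric that is smooth up to the boundary. On the disc this is matrix spectral factorization.

**Witt's theorem** [W]. Let $\sigma$ be an antiholomorphic involution of a compact connected Riemann surface, and put $f^*=\overline{f\circ\sigma}$. Suppose $h=h^*$ is meromorphic and nonnegative, where finite, on the fixed set of $\sigma$. Then $h=f_1^2+f_2^2$ with $f_k=f_k^*$ meromorphic. Equivalently, $h=ff^*$ with $f=f_1+if_2$.

We also use the maximum principle for the norm of a holomorphic map between flat unitary bundles. If such a map is unitary at every point, it is constant in flat frames.

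The following geometric facts are well known.

**Lemma 2.1.** There is an antiholomorphic involution $\sigma$ of $X$ with $z_j\circ\sigma=1/\bar z_j$. Its fixed set is $\Gamma=\partial S$, and $X=S\sqcup\Gamma\sqcup\sigma S$. Each $S_i$ is connected, and $\pi_1S_i$ is free of rank $g_i$. The function $\zeta$ is unramified on $\Gamma=\zeta^{-1}(\mathbb T)$, and $X^\circ=\zeta^{-1}(\mathbb C)$ is the normalization of $W$.

*Proof.* The boundary of $S_i$ is nonempty, since otherwise all $z_j$ would be constant. All $|z_j|$ equal $1$ on it, so by the maximum principle it has no isolated points. Thus $W_i$ shares infinitely many points with its reflection under $z\mapsto(1/\bar z_j)_j$. The two irreducible curves coincide, and this gives $\sigma$.

The involution fixes all but finitely many points of $\partial S_i$, hence all of them. Near such a point, its fixed arc separates a small disc into two halves. Exactly one half lies in $S_i$, because $S_i\cap\sigma S_i=\emptyset$. So for any component $S'$ of $S_i$, the set $\overline{S'}\cup\sigma S'$ is open and closed in $X_i$. Hence $S_i$ is connected and $X_i$ is its double, which gives the rank of $\pi_1S_i$.

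All $|z_j|$ exceed $1$ on $\sigma S$. Therefore $\Gamma=\zeta^{-1}(\mathbb T)$, and the poles of $\zeta$ are exactly the points where some $z_j$ has a pole. Finally, $\zeta^{-1}(\mathbb T)$ would not be a smooth curve at a ramification point. ∎

We extend each $E_\rho$ to a flat unitary bundle on $X$ by pulling it back under the folding map $X\to X/\sigma=\overline S$. Its fibres at $x$ and $\sigma x$ are then identified.

For $\alpha\in\mathbb D$, let the ring $\mathcal O_\alpha$ of holomorphic germs at $\alpha$ act through $\zeta$. Then
$$\mathcal O_\alpha[z_1,\dots,z_d]=\bigoplus_{\zeta(p)=\alpha}\mathcal O_p.\tag{2.1}$$
Indeed, the right side is a finite $\mathcal O_\alpha$-module. Polynomials surject onto its finite-dimensional quotient by $\zeta-\alpha$, so Nakayama's lemma applies. Inverting $\zeta-\alpha$ in (2.1) gives $\bigoplus K_p$.

## 3. From data to models

Let $(\rho,M)$ be a datum. For open $\Omega\subset\mathbb C$, let $\mathcal F(\Omega)$ consist of the meromorphic sections of $E_\rho$ over $\zeta^{-1}(\Omega)$ that are holomorphic off $\Sigma$ and whose germs over each $p\in\operatorname{Sing}V$ lie in $M_p$. This defines a locally free sheaf $\mathcal F=\mathcal F(\rho,M)$ of rank $N=\sum m_in_i$. Its stalk at $\alpha\in\mathbb D$ is $\bigoplus_{\zeta(p)=\alpha}M_p$, where $M_p$ means all holomorphic germs if $p$ is smooth.

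Let $\Delta\subset\mathbb D$ be the finite set consisting of $\zeta(\Sigma)$ and the critical values of $\zeta|_S$. For a row $e=(e_1,\dots,e_N)$ of elements of $\mathcal F(\mathbb D)$, define the Gram matrix $G_e$ on $\mathbb D\setminus\Delta$ by
$$v^*G_e(w)v=\sum_{\zeta(x)=w}\|e(x)v\|^2 .$$
Call $e$ a *unitary frame* if it is a basis of $\mathcal F|_{\mathbb D}$ and $G_e(w)\to I$ as $|w|\to1$.

**Lemma 3.1.** A unitary frame exists and is unique up to a constant unitary matrix. The equations
$$z_je=e\,\Phi_j(\zeta)\tag{3.1}$$
define a model of $W$ with multiplicity vector $m$.

*Proof.* For $w$ near $\mathbb T$, the fibre of $\mathcal F$ is $\bigoplus_{\zeta(x)=w}(E_\rho)_x$. It carries the smooth direct sum metric. Extend the restriction of this metric to $\mathbb T$ to a flat metric on $\overline{\mathbb D}$. A parallel orthonormal basis is then a unitary frame.

Two unitary frames differ by an invertible holomorphic matrix $a$ with $a^*a\to I$ at $\mathbb T$. Both $a$ and $a^{-1}$ are contractive, so $a$ is a constant unitary.

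The matrices $\Phi_j$ in (3.1) are holomorphic, commute, and have product $wI$. Since $|z_j|\to1$ at $\Gamma$, we have $\Phi_j^*\Phi_j\to I$ at $\mathbb T$. So the $\Phi_j$ are bounded, and their boundary values satisfy
$$w\Phi_j^*=\prod_{k\ne j}\Phi_k\in H^\infty.$$
Thus $\Phi_j$ has degree at most one. Write $\Phi_j=(I-P_j+wP_j)U_j$ with $U_j=\Phi_j(1)$. Unitarity on $\mathbb T$ gives $(I-P_j)^*P_j=0$, so $P_j$ is an orthogonal projection.

For $w\in\mathbb D\setminus\Delta$, the tuple $\Phi(w)$ represents multiplication by $z$ on $\bigoplus_{\zeta(x)=w}(E_\rho)_x$. This identifies the multiplicities. It also shows that, for each polynomial $f$,
$$\det f(\Phi(w))=\prod_{\zeta(x)=w}f(z(x))^{m(x)}.$$
With fibres counted with multiplicity, both sides are entire in $w$, so the identity holds on $\mathbb C$. Since $f$ is arbitrary, the joint spectrum of $\Phi(w)$ is $z(\zeta^{-1}(w))$ for every $w$. Hence $W_\Phi=W$. ∎

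Let $[\rho,M]$ denote the class of this model.

**Lemma 3.2.** We have $[\rho,M]=[\rho',M']$ if and only if there is a meromorphic bundle map $u:E_\rho\to E_{\rho'}$ over $S$ such that:

- $u$ is holomorphic and invertible off $\Sigma$;
- $uM_p=M_p'$ for all $p$;
- $u^*u\to I$ at $\Gamma$.

*Proof.* Such a map takes a unitary frame to a unitary frame and preserves (3.1).

Conversely, choose unitary frames $e,e'$ that give the same model. The isomorphism $\mathcal F|_{\mathbb D}\to\mathcal F'|_{\mathbb D}$ taking $e$ to $e'$ commutes with the $z_j$. By (2.1) it maps each $M_p$ onto $M_p'$, is $\mathcal O_p$-linear, and extends $K_p$-linearly. It is therefore multiplication by a meromorphic bundle map $u$, determined by $ue=e'$. This map has the first two properties.

As $|w|\to1$, the isomorphisms $v\mapsto(e(x)v)_{\zeta(x)=w}$ and $v\mapsto(e'(x)v)_{\zeta(x)=w}$ are both asymptotically isometric. This gives the third property. ∎

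## 4. From models to data

**Proposition 4.1.** Every model $\Phi$ of $W$ belongs to a class $[\rho,M]$ with all $M_p$ generating.

*Proof. Step 1: a bundle.* On $\mathbb T$ the $\Phi_j(w)$ are commuting unitaries. A polynomial vanishing on $W$ therefore annihilates $\Phi(w)$ for $w\in\mathbb T$, and hence for all $w$. So $L=\mathbb C[w]^N$ is a module over $\mathbb C[W]$, with $z_j$ acting by $\Phi_j$ and $\zeta$ by $w$.

Let $A=\mathbb C[X^\circ]$. Each $f\in A$ has the form $h(z)/k(\zeta)$ with $h,k$ polynomials. It acts on $\mathbb C(w)^N$ by the rational matrix $f(\Phi)=h(\Phi(w))/k(w)$.

The module $\tilde L=AL\subset\mathbb C(w)^N$ is finitely generated and torsion free over $A$, which is a product of Dedekind domains. It is thus the module of sections of an algebraic vector bundle $E$ on $X^\circ$. The standard basis of $L$ gives sections $e_1,\dots,e_N$ that generate $E$ and satisfy (3.1).

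The modules $L$ and $\tilde L$ agree away from finitely many values of $w$. So the rank of $E$ on the $i$th component is the multiplicity $m_i$, and $N=\sum m_in_i$. Also $m_i\ge1$, because $W_i\subset W_\Phi$.

*Step 2: a metric.* Let $f\in A$. For all but finitely many $w\in\mathbb T$, the matrix $f(\Phi)(w)$ is normal, with eigenvalues in the compact set $f(\Gamma)$. Hence $f(\Phi)$ is bounded on $\mathbb T$. It therefore has no pole there and is normal at every point of $\mathbb T$.

It follows that $L$ and $\tilde L$ have the same localization at each $w\in\mathbb T$. As $\zeta$ is unramified on $\Gamma$, evaluation of $e$ gives an isomorphism
$$\mathbb C^N\cong\bigoplus_{\zeta(x)=w}E_x,$$
depending smoothly on $w\in\mathbb T$. If $f$ separates the points of this fibre, the summands are the eigenspaces of the normal matrix $f(\Phi)(w)$. They are therefore orthogonal.

Thus the standard metric of $\mathbb C^N$ induces a smooth metric on $E|_\Gamma$ for which $G_e=I$ on $\mathbb T$. Flat extension identifies $E|_S$ with some $E_\rho$, and then $G_e\to I$ at $\mathbb T$.

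*Step 3: lattices.* Let $M_p$ be the $\mathcal O_p$-span of the germs of $e_1,\dots,e_N$. It is generating because these sections generate $E$. The $\mathcal O_\alpha$-span of $e$ is invariant under the $z_j$, so by (2.1) it equals $\bigoplus_{\zeta(p)=\alpha}M_p$. This is a free module of rank $N$, so $e$ is a basis of it. Hence $e$ is a unitary frame for $(\rho,M)$, and its model is $\Phi$. ∎

**Proof of Theorem A(1) and A(2).** Lemma 3.1 and Proposition 4.1 give (1) and the surjectivity in (2). By Lemma 3.2, data in the same $U(m)$-orbit give the same class.

Suppose two generating data give the same class, and take $u$ from Lemma 3.2. Then
$$u\tilde{\mathcal O}_p^m=u\tilde{\mathcal O}_pM_p=\tilde{\mathcal O}_pM_p'=\tilde{\mathcal O}_p^m,$$
so $u$ is holomorphic and invertible on all of $S$. By the maximum principle, $u$ and $u^{-1}$ are contractive. Hence $u$ is given by a constant element of $U(m)$. ∎

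## 5. Continuity and connectedness

Put $Z=\prod_pZ_p$. The set of all models of size $N$ is compact, and its quotient by $U(N)$ is metrizable.

**Lemma 5.1.** The map $R_m\times Z\to\mathrm{Mod}_m(W)$ is continuous.

*Proof.* We first show that every unitary frame $e$ of a datum in $R_m\times Z$ satisfies
$$G_e\le I,\qquad\det G_e(w)=\prod_{\alpha\in\Delta}\Big|\frac{w-\alpha}{1-\bar\alpha w}\Big|^{\kappa_\alpha}.\tag{5.1}$$
Here, with $k_x$ the local degree of $\zeta$ at $x$,
$$\kappa_\alpha=\sum_{\zeta(x)=\alpha}m(x)(k_x-1)+2\sum_{\zeta(p)=\alpha}\dim(\tilde{\mathcal O}_p^m/M_p).$$

The function $v^*G_ev$ is subharmonic off $\Delta$, bounded near $\Delta$, and tends to $\|v\|^2$ at $\mathbb T$. This proves the inequality.

The function $\log\det G_e$ is harmonic off $\Delta$ and tends to $0$ at $\mathbb T$. Near a point $x$ over $\alpha$, choose a coordinate $s$ with $s^{k_x}=\zeta-\alpha$ and a flat orthonormal basis $(v_b)$. The germs $s^lv_b$ with $0\le l<k_x$, taken over all such $x$, form an $\mathcal O_\alpha$-basis of $\bigoplus\tilde{\mathcal O}_p^m$. Their Gram matrix is diagonal, with entries $k_x|w-\alpha|^{2l/k_x}$. The matrix expressing $e$ in this basis has determinant vanishing to order $\sum\dim(\tilde{\mathcal O}_p^m/M_p)$. So $\log\det G_e-\kappa_\alpha\log|w-\alpha|$ is bounded near $\alpha$, and (5.1) follows.

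Now let $(\rho_n,M_n)\to(\rho,M)$, with unitary frames $e^n$ and models $\Phi^n$. The codimensions of the lattices are eventually constant. By (5.1), the $e^n$ are uniformly bounded on the universal covers. So every subsequence has a further subsequence along which $e^n\to e$ locally uniformly and $\Phi^n\to\Phi$.

The limit $e$ is $\rho$-equivariant. Its germs lie in the $M_p$, since this is a closed condition on finite jets. It also satisfies (3.1) and (5.1).

Let $e^0$ be a unitary frame of $(\rho,M)$, and write $e=e^0a$ with $a$ holomorphic on $\mathbb D$. Then $G_e=a^*G_{e^0}a$. By (5.1), $|\det a|=1$ and $\limsup_{|w|\to1}\|a(w)\|\le1$. So $a$ is a constant unitary, and $\Phi$ represents $[\rho,M]$. ∎

**Proof of Theorem A(3).** The map in Lemma 5.1 is a continuous surjection from a compact space to a Hausdorff space. This gives compactness and the statement about the topology.

For connectedness, choose a flag of $\tilde{\mathcal O}_p$-modules with one-dimensional steps,
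$$\mathfrak c_p\tilde{\mathcal O}_p^m=F_0\subset F_1\subset\dots\subset F_l=\tilde{\mathcal O}_p^m.$$
Suppose $M_p\in Z_p$ is not in the flag, and let $j$ be maximal with $F_j\subset M_p$. Choose a maximal proper $\mathcal O_p$-submodule $Q$ of $M_p$ containing $F_j$.

The module $(M_p+F_{j+1})/Q$ is a direct sum of two one-dimensional modules. The maximal ideal annihilates it, so every line in it is a submodule. These lines give a projective line in $Z_p$ joining $M_p$ to $Q+F_{j+1}$. Repeating this step joins $M_p$ to a member of the flag.

Thus every class is joined by a path to a class $[\rho,M]$ in which all $M_p$ are $\tilde{\mathcal O}_p$-modules. Write this class as $[\rho',M']$ with $M'$ generating. By Lemma 3.2, $M_p'=uM_p$ is also an $\tilde{\mathcal O}_p$-module, so $M_p'=\tilde{\mathcal O}_p^m$. The classes with these lattices form a continuous image of the path connected space $R_m$. ∎

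## 6. Proof of Theorem B

Let $m=\mathbf 1$, so that $R_{\mathbf 1}=\mathbb T^g$ is the group of characters. Put
$$\Lambda=\mathbb Z^\Sigma,\qquad Y=\mathbb T^g\times\prod_p\mathrm{Lat}_p,\qquad Y_\lambda=\mathbb T^g\times t^\lambda Z\quad(\lambda\in\Lambda).$$

**Step 1: the space $Y$.** Every lattice satisfies $\tilde{\mathcal O}_pM_p=t^\lambda\tilde{\mathcal O}_p$ for some $\lambda$, and then lies in $t^\lambda Z_p$. For fixed $k$, only finitely many translates $t^\lambda Z_p$ contain a lattice between $t^k\tilde{\mathcal O}_p$ and $t^{-k}\tilde{\mathcal O}_p$. So any union of translates is closed, and each lattice lies in finitely many of them.

It follows that the compact sets $Y_\lambda$ form a locally finite cover of $Y$, and that $Y$ is locally compact and Hausdorff.

**Step 2: the moduli space as a quotient.** For $q\in\Sigma\cap S_i$, let $B_q$ be a holomorphic function on the universal cover of $S_i$ such that $-\log|B_q|$ is the Green function with pole $q$. Set $B_q=1$ on the other components. Let $\chi_q\in\mathbb T^g$ be its character. Write $B^\lambda=\prod B_q^{\lambda_q}$ and $\chi^\lambda=\prod\chi_q^{\lambda_q}$.

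If a map $u$ in Lemma 3.2 has divisor $\lambda$, then $\log|u/B^\lambda|$ is harmonic with boundary value zero. So $u=\gamma B^\lambda$ with $\gamma\in\mathbb T^r$. Conversely, each $\gamma B^\lambda$ gives an equivalence. The fibres of $Y\to\mathrm{Mod}_{\mathbf 1}(W)$ are therefore the orbits of the action
$$(\rho,M)\mapsto(\chi^\lambda\rho,\gamma B^\lambda M),\qquad(\gamma,\lambda)\in\mathbb T^r\times\Lambda.\tag{6.1}$$

The map $Y\to\mathrm{Mod}_{\mathbf 1}(W)$ is continuous on $Y_0$ by Lemma 5.1. By invariance it is continuous on each $Y_\lambda$, and hence on $Y$. The orbit space is compact, being the image of $Y_0$. So it is homeomorphic to $\mathrm{Mod}_{\mathbf 1}(W)$.

**Step 3: deforming the action.** The action (6.1) couples the singular points to one another and to $\mathbb T^g$. We deform it to an uncoupled action.

Write $\chi_q=\exp(i\theta_q)$ with $\theta_q\in\mathbb R^g$. Write the germ of $B_q$ along $\Sigma$ as $t^{\epsilon_q}\exp\ell_q$, where $\epsilon_q$ is the $q$th basis vector of $\Lambda$ and $\ell_q\in\bigoplus_p\tilde{\mathcal O}_p$. Define a continuous action of $\mathbb R^\Sigma$ on $Y$ by
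$$a(s)(\rho,M)=\Big(\exp\big(i\textstyle\sum s_q\theta_q\big)\rho,\ \exp\big(\textstyle\sum s_q\ell_q\big)M\Big).$$
It preserves each $Y_\lambda$, and it commutes with $\mathbb T^r$ and with the $t^\lambda$. For $\tau\in\mathbb R$, define an action of $\Lambda$ by
$$\lambda*_\tau y=a(\tau\lambda)\,t^\lambda y .$$
This maps $Y_{\lambda'}$ onto $Y_{\lambda'+\lambda}$.

Together with $\mathbb T^r$, the action $*_1$ is (6.1). The action $*_0$, together with $\mathbb T^r$, has orbit space $\mathbb T^g\times(\prod J_p)/\mathbb T^r$. It suffices to show that the homeomorphism type of the orbit space is locally constant in $\tau$.

**Step 4: an equivariant function.** Fix $\tau$. Choose a compactly supported continuous function $\varphi\ge0$ on $Y$ that is positive on $Y_0$. Average it over $\mathbb T^r$, and convolve it along $a$ with a smooth nonnegative bump function. These operations preserve the stated properties, because they preserve each $Y_\lambda$. Now $\varphi$ is $\mathbb T^r$-invariant, and its derivatives along $a$ exist and are continuous on $Y$.

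Define $\mu:Y\to\mathbb R^\Sigma$ by
$$\mu(y)=\frac{\sum_\lambda\lambda\,\varphi((-\lambda)*_\tau y)}{\sum_\lambda\varphi((-\lambda)*_\tau y)}.$$
The sums are locally finite and the denominator is positive. So $\mu$ is continuous and $\mathbb T^r$-invariant, and
$$\mu(\lambda*_\tau y)=\mu(y)+\lambda.$$
The derivative of $\mu$ along $a$ is continuous and $*_\tau$-invariant. It is therefore bounded by its maximum on $Y_0$. Hence there is a constant $C>0$ with
$$|\mu(a(s)y)-\mu(y)|\le C|s|\qquad\text{for all }s,y.$$

**Step 5: a conjugacy.** For $|\varepsilon|<1/C$, put $H(y)=a(\varepsilon\mu(y))y$. The solutions of $H(y)=y'$ are exactly the points $y=a(-\varepsilon s)y'$ for which
$$s=\mu(a(-\varepsilon s)y').$$
The right side is a contraction in $s$, uniformly in $y'$. It has a unique fixed point, which depends continuously on $y'$. So $H$ is a homeomorphism of $Y$. It commutes with $\mathbb T^r$, and
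$$H(\lambda*_\tau y)=a(\varepsilon\mu(y)+\varepsilon\lambda)\,a(\tau\lambda)\,t^\lambda y=\lambda*_{\tau+\varepsilon}H(y).$$
Thus the orbit spaces for $\tau$ and $\tau+\varepsilon$ are homeomorphic. ∎

## 7. Proofs of Theorem C and Corollary D

**Lemma 7.1.** For $\rho,\rho'\in R_m$ there is a meromorphic bundle map $u:E_\rho\to E_{\rho'}$ over $X$ that is regular and unitary on $\Gamma$.

*Proof.* Work on one component $X_i$. The meromorphic sections of $E_\rho$ form a vector space of dimension $m_i$ over $\mathbb C(X_i)$. Since the fibres at $x$ and $\sigma x$ are identified, we may define
$$h(a,b)(x)=\langle a(x),b(\sigma x)\rangle .$$
This function is meromorphic, as one sees in flat trivializations. The form $h$ is Hermitian for the involution $f\mapsto f^*$ of $\mathbb C(X_i)$.

On $\Gamma$ we have $h(a,a)=\|a\|^2$, so $h(a,a)\ne0$ whenever $a\neq0$. Gram–Schmidt orthogonalization therefore gives an $h$-orthogonal basis $a_1,\dots,a_{m_i}$. By Witt's theorem, $h(a_k,a_k)=f_kf_k^*$ for some $f_k$. The sections $a_k/f_k$ form an $h$-orthonormal basis.

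Do the same for $E_{\rho'}$, and let $u$ take one basis to the other. It is unitary at all but finitely many points of $\Gamma$. Being bounded there, it has no pole on $\Gamma$, and it is unitary on all of $\Gamma$ by continuity. ∎

**Proof of Theorem C.** Assume (1). Choose generating data and unitary frames $e,e'$ for the two models, and take $u$ from Lemma 7.1. Let $b$ be a finite Blaschke product vanishing to high order on $\zeta(\Sigma)$ and at the $\zeta$-images of the poles of $u$ in $S$.

Then $b(\zeta)u$ maps $\mathcal F|_{\mathbb D}$ into $\mathcal F'|_{\mathbb D}$. So
$$b(\zeta)\,u\,e=e'\,\Psi(\zeta)$$
for a holomorphic square matrix $\Psi$. By (3.1), $\Psi\Phi_j=\Phi_j'\Psi$.

Comparing Gram matrices gives $\Psi^*\Psi\to I$ at $\mathbb T$. Thus $\Psi$ is inner and $\beta=\det\Psi$ is a finite Blaschke product. On $\mathbb T$ we have $\beta\Psi^*=\operatorname{adj}\Psi\in H^\infty$. So the entries of $\Psi$ lie in $H^2\ominus w\beta H^2$ and are rational. This proves (2).

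Multiplication by $\Psi$ is an isometry intertwining $T_\Phi$ with $T_{\Phi'}$. Its range contains $\beta H^2(\mathbb C^N)$, so it has finite codimension. Exchanging the two models shows that (1) implies (3). Clearly (3) implies (4).

Assume (4). An injective intertwiner with range of finite codimension also intertwines the products, which are multiplication by $w$. It is therefore multiplication by a bounded holomorphic matrix $a(w)$. Injectivity forces $a$ to have full column rank generically, since otherwise its minors give a bounded vector in the kernel. Finite codimension forces full row rank generically. So $\Phi(w)$ and $\Phi'(w)$ are similar for generic $w\in\mathbb D$, which gives (1). The same conclusion follows directly from (2).

It remains to prove the statement on similarity. A similarity is multiplication by an invertible holomorphic matrix. It gives an isomorphism $\mathcal F|_{\mathbb D}\cong\mathcal F'|_{\mathbb D}$ commuting with the $z_j$. By (2.1), $M_p\cong M'_p$ for all $p$.

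Conversely, an isomorphism $M_p\to M_p'$ extends $K_p$-linearly. The extension preserves $\tilde{\mathcal O}_p^m$, because both lattices are generating. It is thus given by invertible holomorphic germs at the points $q$ over $p$.

Both bundles are holomorphically trivial on the open Riemann surface $X^\circ$. In such trivializations, write these germs as $\exp h_q$. Choose a holomorphic matrix function $h$ on $X^\circ$ that agrees with each $h_q$ modulo the conductor. Then $u=\exp h$ is a bundle isomorphism near $\overline S$ with $uM_p=M_p'$. Write $ue=e'a(\zeta)$. Comparing Gram matrices near $\mathbb T$ shows that $a$ and $a^{-1}$ are bounded, and $a$ intertwines the models. ∎

**Proof of Corollary D.** By [BCL, Theorem 3.1], a tuple of commuting shifts of finite multiplicity is unitarily equivalent to some $T_\Phi$. The set $W_\Phi$ is algebraic [BKS]. By the first argument in Proposition 4.1, its ideal is the annihilator of $T_\Phi$.

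By [T, Section 2], the zero set of this annihilator has pure dimension one and lies in $\mathbb D^d\cup\mathbb T^d\cup(\mathbb C\setminus\overline{\mathbb D})^d$. Since $\zeta$ is proper on $W_\Phi$, every component contains a zero of $\zeta$, and so meets $\mathbb D^d$. Thus $W_\Phi$ is a distinguished curve, and Theorem C applies. ∎

## 8. Consequences and examples

**Corollary 8.1 (uniqueness).** A distinguished curve has exactly one minimal model up to equivalence if and only if $V$ is smooth and is a disjoint union of discs. In that case every model is determined by its multiplicity vector.

*Proof.* If $g=0$ and $V$ is smooth, the parameter space in Theorem A(2) is a point for every $m$. If $g>0$, distinct characters give inequivalent minimal models. If $p$ is singular, then $\mathcal O_p$ and $\tilde{\mathcal O}_p$ are generating lattices in different $\mathbb T^r$-orbits. ∎

**Corollary 8.2 (dimension).** Suppose all singularities of $V$ are planar, as they are when $d=2$. Let $c$ be the number of connected components of $V$, and let $\delta=\sum_p\dim\tilde{\mathcal O}_p/\mathcal O_p$. Then
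$$\dim_{\mathbb R}\mathrm{Mod}_{\mathbf 1}(W)=g+2\delta-r+c .$$

*Proof.* For a planar singularity, the principal lattices $f\mathcal O_p$ are open and dense in $\mathrm{Lat}_p$. This is the local form, given in [L], of the irreducibility theorem of Altman–Iarrobino–Kleiman and Rego.

The tuples of principal lattices form the $\Lambda$-translates of the group $\prod_p\tilde{\mathcal O}_p^\times/\mathcal O_p^\times$, which has complex dimension $\delta$. The torus $\mathbb T^r$ acts on this group by translations. An element acts trivially exactly when it has equal values on components that meet in $V$. So the kernel is $\mathbb T^c$, and the quotient has real dimension $2\delta-(r-c)$.

The space $(\prod\mathrm{Lat}_p)/\mathbb T^r$ is locally semialgebraic, and taking the closure of a semialgebraic set preserves dimension. So this space has the same dimension. It is a covering space of $(\prod J_p)/\mathbb T^r$, and Theorem B finishes the proof. ∎

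**The Neil parabola.** For $z_1^3=z_2^2$, [BKS] exhibits one model of size $5$. Here $g=0$ and $\mathcal O_0=\mathbb C+t^2\mathbb C\{t\}$. Up to powers of $t$, the lattices are
$$\mathbb C(\alpha+\beta t)+t^2\mathbb C\{t\},\qquad[\alpha:\beta]\in\mathbb P^1.$$
So the classes of models of size $5$ form a $2$-sphere.

**The curves $z_1^a=z_2^b$, with $a,b$ coprime.** The minimal size is $a+b$. The space of minimal models is $J_0$, a projective variety of complex dimension $(a-1)(b-1)/2$. By Beauville's computation [B], its Euler characteristic is $\frac1{a+b}\binom{a+b}{a}$.

**Two crossing discs.** For $z_1^2=z_2^2$, the space $J_0$ is a sphere with its poles identified. The torus acts by rotation, so the minimal models form a circle.

**A nonplanar singularity.** For $W=\{(t^4,t^5,t^6,t^7)\}$ we have $\delta=3$. Every subspace between $t^4\mathbb C\{t\}$ and $\mathbb C\{t\}$ is a lattice. So $\mathrm{Mod}_{\mathbf 1}(W)$ contains the Grassmannian $\mathrm{Gr}(2,4)$, of real dimension $8>2\delta$. Planarity is therefore needed in Corollary 8.2.
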